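\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Ca}{\mathsf{C}}
\newcommand{\SNR}{\mathtt{SNR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\allowdisplaybreaks

\begin{document}
\title{Fundamental limits of over-the-air optimization:\\ What changes when the encoder has memory?}
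\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonsmooth convex optimization in $d$ dimensions when the answers to $T$ stochastic subgradient queries reach the optimizer through $N$ uses of a Gaussian channel of capacity $\Ca$. Let $k=N\Ca/d$. If every subgradient is coded on its own, the error is known to be at least of order $k^{-1/2}$. We show that this law fails for encoders with memory, and we determine what replaces it, up to constant factors, in two regimes. First, for every dimension, every SNR and every $T\le N$, an encoder that stores one moving average of the subgradients attains error $O(T^{-1/2}+k^{-1})$. At low SNR this code is analog. We prove that no code, whatever its memory and even with channel feedback, does better when $T\le d/8$. Second, when queries are plentiful and the dimension is large, the optimal error is $\Theta(k^{-3/2})$. Quasi-polynomially many queries attain this rate, and polynomially many attain it up to an arbitrarily small power of $d$. Thus the communication needed for accuracy $\varepsilon$, which is of order $d/\varepsilon^2$ without memory, is $d/\varepsilon$ with few queries and $d/\varepsilon^{2/3}$ with many.
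\end{abstract}

\tableofcontents

\section{Introduction}
In distributed and federated learning, a server chooses model parameters, a remote client computes a gradient at those parameters, and the result travels over a limited uplink. A basic question is how accurately the server can optimize with a given number of uses of that uplink.

Jha, Mayekar and Tyagi \cite{JMT} studied this question for the Gaussian channel, with each gradient mapped to its own codeword. Write $\Ca=\frac12\ln(1+\SNR)$ for the capacity and $k=N\Ca/d$ for the number of nats per coordinate that $N$ channel uses can carry. They proved that the error is at least of order $k^{-1/2}$, which is a factor $\sqrt{d/\Ca}$ slower than the classic rate $N^{-1/2}$, and they nearly matched this bound. But a client can remember its earlier gradients, and practical schemes such as error accumulation \cite{Seide,Amiri} do. The limit imposed by the channel itself is the one that holds for all causal encoders. Is it still $k^{-1/2}$?

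We show that it is not. With $T\le N$ queries, error $O(T^{-1/2}+k^{-1})$ is achievable without any smoothness assumption. The encoder transmits random projections of a moving average of the subgradients, and the server runs an accelerated method on what it receives. Sampling and communication now contribute separate terms, and the communication term is the square of the earlier bound. We prove a matching lower bound for arbitrary codes when $T\le d/8$. Next, we show that additional queries can substitute for communication, even if the oracle is exact. With enough of them the error is $O(k^{-3/2})$. A second lower bound shows that this is optimal in high dimension unless $\ln T$ is at least of order $d/k^4$. For unit diameter and gradient norm, and in the ranges stated in Section~\ref{s:results}, the picture is as follows.

\begin{center}
\begin{tabular}{lcc}
\hline
Encoder & Error & $N\Ca$ needed for error $\varepsilon$\\
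\hline
Memoryless \cite{JMT} & $\Omega(k^{-1/2})$ & $\Omega(d/\varepsilon^2)$\\
Arbitrary, few queries & $\Theta(T^{-1/2}+k^{-1})$ & $\Theta(d/\varepsilon)$\\
Arbitrary, many queries & $\Theta(k^{-3/2})$ & $\Theta(d/\varepsilon^{2/3})$\\
\hline
\end{tabular}
\end{center}

Lower bounds of the $d/\varepsilon^2$ type are known for quantized gradients \cite{RATQ,ACMT}, for messages computed from one minibatch \cite{MN}, and for the multiple access channel \cite{Jha}. Encoders with memory have mainly been studied through error feedback. For smooth objectives, error feedback moves the cost of compression to a lower-order term \cite{SK,FTR}; see also \cite{LKH}. For nonsmooth objectives, its known rate is $(\delta T)^{-1/2}$ when a fraction $\delta$ of the coordinates is sent per query \cite{KRSJ,SafeEF}. This is again the square-root law, and \cite{SafeEF} proves it optimal for a restricted class of compressed first-order methods. Our methods lie outside that class.

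Two other lines of work give upper bounds on communication. Parallel methods based on randomized smoothing \cite{DBW,BJLLS,ReSQue} need $\tilde O(d^{1/3}\varepsilon^{-2/3})$ rounds. Sending one vector per round then costs $\tilde O(d^{4/3}\varepsilon^{-2/3})$ bits, which improves on $d/\varepsilon^2$ only for $\varepsilon<d^{-1/4}$. Our first scheme improves on both bounds for all $\varepsilon\gg1/d$, and our second saves a factor $d^{1/3}$ in its range. Methods with local optimization \cite{LLZ,Scaman} need $O(1/\varepsilon)$ rounds, but their clients query points of their own choosing. Here, as in \cite{JMT}, the server chooses every query.

Our schemes use several known tools. These are querying at a running average \cite{NS,Cutkosky}, smoothing with a decreasing radius \cite{DBW}, momentum at the client \cite{FTR}, and bounding the effect of shared Gaussian projections by the trace of the Hessian \cite{CORE}. The second scheme also uses reweighting of Gaussian queries \cite{BJLLS,ReSQue}, channel simulation by rejection sampling \cite{HJMR}, and rounding to a randomly shifted grid \cite{SZ}. For the lower bounds we use Gaussian conditioning as in matrix--vector query bounds \cite{SER,BHSW}, Nemirovski's chain of affine functions \cite{Nem}, and the null-space penalty of \cite{MSSV}.

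Section~\ref{s:setup} describes the model and Section~\ref{s:results} states the results. Section~\ref{s:proofs} contains the proofs, and Section~\ref{s:concl} says what we leave undetermined.

\section{Problem formulation and preliminaries}\label{s:setup}
Throughout, $\|\cdot\|$ is the Euclidean or operator norm and $\Pi_S$ is the projection onto $S$. The letters $c,c_0,c_1$ denote positive universal constants that may differ between statements.

\subsection{Functions and gradient oracles}
Let $\X\subset\R^d$ be a closed convex set of diameter at most $D$, and let $f:\R^d\to\R$ be convex. We minimize $f$ over $\X$. On a query $x\in\R^d$, an oracle $O$ uses fresh randomness to return $\hat g(x)$ with
\[
\E[\hat g(x)\mid x]\in\partial f(x),\qquad \E[\|\hat g(x)\|^2\mid x]\le B^2 .
\]
In particular, $f$ is $B$-Lipschitz. Let $\cO$ be the set of such pairs $(f,O)$. As is usual with randomized smoothing, queries may lie outside $\X$.

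\subsection{Codes and Gaussian channel}
The oracle's answers go to an encoder, which is connected to the server by the channel
\[
Y_i=X_i+Z_i,\qquad 1\le i\le N,
\]
where the $Z_i$ are independent $\cN(0,\sigma^2)$ variables. The two ends share randomness $U$. The input $X_i$ may be any measurable function of $U$, the earlier outputs $Y^{i-1}$, and all queries and answers so far. We require
\begin{equation}\label{e:power}
\sum_{i=1}^N\E X_i^2\le NP\qquad\text{for every }(f,O)\in\cO .
\end{equation}
We write
\[
\SNR=\frac P{\sigma^2},\qquad \Ca=\frac12\ln(1+\SNR),\qquad k=\frac{N\Ca}{d}.
\]

\subsection{Over-the-air optimization}
Before each channel use, and after the last one, the server issues a list of queries, possibly empty. The list is a function of $U$ and the outputs received so far. There are at most $T$ queries in total. Finally, the server outputs $\hat x\in\X$ as a function of $(U,Y^N)$. We call such a server together with an encoder an \emph{$(N,T)$-protocol}, and we study
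\[
\cE^\ast(N,T)=\sup_{\X}\ \inf_{(N,T)\text{-protocols}}\ \sup_{(f,O)\in\cO}\Big(\E f(\hat x)-\min_{x\in\X}f(x)\Big).
\]
Clearly $\cE^\ast(N,T)\le DB$.

\subsection{Special coding schemes}
\begin{defn}
A code is \emph{memoryless} if each query is followed by a codeword of fixed length $\ell\ge1$ that is a fixed function of that query's answer and shared randomness. These are the codes of \cite{JMT}. They have $T\le N$.
\end{defn}

\begin{defn}
A \emph{moving-average code} stores a vector $e_t\in\R^d$ and, after query $t$, sets
\[
e_{t+1}=(1-\theta)e_t-\eta\,t\,g_t .
\]
Here $g_t$ is the average of the oracle's answer and a subgradient of $B\dist(\cdot,\X)$ at the query. The channel inputs depend only on the stored vector and $U$. The code is \emph{analog} if they are linear in the stored vector.
\end{defn}

\subsection{Benchmarks from prior results}
The first benchmark holds even without a channel, and its hard functions can be taken to be linear.
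\begin{thm}[\cite{NY,ABRW}]\label{t:classic}
Every method that makes $T$ queries has worst-case error at least $cDB/\sqrt T$. Hence $\cE^\ast(N,T)\ge cDB/\sqrt T$.
\end{thm}

The second benchmark is \cite[Theorem 3.1]{JMT}. For $k\ge1$, protocols with memoryless codes have worst-case error at least
\begin{equation}\label{e:JMT}
\frac{cDB}{\sqrt N}\sqrt{\frac{d}{\min\{d,\Ca\}}}\ \ge\ \frac{cDB}{\sqrt k}.
\end{equation}
In \cite{JMT}, queries lie in $\X$ and power is constrained per codeword. Neither difference affects \eqref{e:JMT}. The hard functions there are linear on $\X$ and the answers do not depend on the query, so the instances extend to $\R^d$ and all codewords have the same law. We use \eqref{e:JMT} only for comparison.

\section{Main Results}\label{s:results}
\subsection{Lower bounds for arbitrary codes}
We begin with two bounds that hold for every encoder. The first applies when there are fewer queries than dimensions.
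\begin{thm}\label{t:LB1}
For every $\SNR$, every $N$, and $1\le T\le d/8$,
\[
\cE^\ast(N,T)\ge cDB\min\Big\{1,\ \frac1{\sqrt T}+\frac{d}{N\Ca}\Big\}.
\]
\end{thm}

The second allows a number of queries that is exponential in a power of $d$.
\begin{thm}\label{t:LB2}
For every $\SNR$, if $k\ge1$ and $k^4\ln(2T)\le c_0d$, then
\[
\cE^\ast(N,T)\ge cDB\Big(\frac d{N\Ca}\Big)^{3/2}.
\]
\end{thm}
In both theorems, the term involving $N\Ca$ holds even for exact oracles that also report function values.

\subsection{Optimality of moving-average codes}
Our first scheme matches Theorem~\ref{t:LB1}. Its guarantee holds in every dimension.
\begin{thm}\label{t:UB1}
For every $d$, every $\SNR$, and $1\le T\le N$, there is an $(N,T)$-protocol with a moving-average code whose error is at most
\[
cDB\Big(\frac1{\sqrt T}+\frac d{N\Ca}\Big).
\]
For $\SNR<16$ the code is analog. For $\SNR\ge16$ it sends the norm of the stored vector in analog form and its direction by amplitude shift keying (ASK).
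\end{thm}

\begin{cor}
For $1\le T\le\min\{N,d/8\}$ and every $\SNR$,
\[
\cE^\ast(N,T)=\Theta\Big(DB\min\Big\{1,\frac1{\sqrt T}+\frac d{N\Ca}\Big\}\Big).
\]
Also, $\cE^\ast(N,N)=\Theta(DB/\sqrt N)$ whenever $N\ge(d/\Ca)^2$.
\end{cor}
The last statement allows the same numbers of queries and channel uses as \cite{JMT}. Thus the slowdown in \eqref{e:JMT} disappears for large $N$ at every fixed $\SNR$, and at low $\SNR$ an analog code removes it.

\begin{rem}[Several clients]\label{r:clients}
The stored vector is linear in the subgradients. Suppose that $f$ is the average of the objectives of several clients, each with an oracle as above, and that each client sends $b$ real numbers per query over a noiseless link. Each client can keep its own moving average and send its inner products with $b$ shared Gaussian vectors. The proof of Theorem~\ref{t:UB1} then gives error $O(DB(T^{-1/2}+d/(bT)))$, however different the objectives are. The corresponding rate for error feedback is $DB\sqrt{d/(bT)}$.
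\end{rem}

\subsection{The optimal rate when queries are plentiful}
If only channel uses are expensive, the server can query many points around each iterate. The encoder can use their answers to undo the effect of the channel noise on its gradient estimates.
\begin{thm}\label{t:UB2}
Suppose that $\Ca\le\sqrt d$ and $k\le d^{1/4}$. For every integer $K\ge8$ and every $T\ge d^{5K}$,
\[
\cE^\ast(N,T)\le c\,d^{4/K}DB\Big(\frac d{N\Ca}\Big)^{3/2}.
\]
\end{thm}

\begin{cor}
Let $K=\max\{8,\lceil\log_2d\rceil\}$. If $\Ca\le\sqrt d$, $1\le k\le d^{1/4}$, and $d^{5K}\le T\le\frac12e^{c_0d/k^4}$, then
\[
\cE^\ast(N,T)=\Theta\Big(DB\Big(\frac d{N\Ca}\Big)^{3/2}\Big).
\]
\end{cor}

\section{Proofs}\label{s:proofs}
We prove the lower bounds first. By scaling, we may fix $D$ and $B$. We use the Chernoff bounds
\begin{equation}\label{e:chi}
\PP(\chi^2_\nu\le\nu/5)\le e^{-0.4\nu},\qquad \PP(\chi^2_\nu\ge4\nu)\le e^{-0.8\nu},
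\end{equation}
and two standard facts \cite{Versh}. An $n\times d$ standard Gaussian matrix with $n\le d$ has norm at most $3\sqrt d$, except with probability $2e^{-cd}$. A uniformly random unit vector in a space of dimension $d'$ has projection of norm at most $\sqrt{m/d'}+t$ on a fixed subspace of dimension $m$, except with probability $2e^{-cd't^2}$.

\subsection{Summary of the method used for proving lower bounds}
We compare the protocol with an experiment in which the server hears only noise, as in the meta-converse of \cite{PPV}. Let $I$ be a random function with a deterministic oracle, independent of $U$. Let $\PP$ be the law of $(I,U,Y^N)$. Let $\QQ$ be the law obtained by replacing $Y^N$ with i.i.d.\ $\cN(0,P+\sigma^2)$ variables independent of $(I,U)$. Under $\QQ$, all queries and the output are independent of $I$.

\begin{lem}\label{l:com}
Let $\cG$ be an event determined by $I$, of probability at least $1/2$, on which $I\in\cO$. If $\cB\subset\cG$ and $\QQ(\cB)\le e^{-20(N\Ca+1)}$, then $\PP(\cB)\le1/10$.
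\end{lem}
\begin{proof}
By the chain rule and \eqref{e:power},
\[
\mathrm{KL}\big(\PP(\cdot|\cG)\,\|\,\QQ(\cdot|\cG)\big)=\sum_{i=1}^N\Big(\Ca+\frac{\E[X_i^2|\cG]-P}{2(P+\sigma^2)}\Big)\le N\Ca .
\]
Data processing gives $\PP(\cB|\cG)\ln(1/\QQ(\cB|\cG))\le N\Ca+\ln2$. Now use $\QQ(\cB|\cG)\le2\QQ(\cB)$.
\end{proof}

It is not enough to take $\cB$ to be the event of success, since a blind guess succeeds with probability $e^{-O(d\ln(1/\varepsilon))}$. We show instead that a successful run typically involves a long sequence of coincidences, each of probability $e^{-\Omega(d)}$ under $\QQ$.

\subsection{Proof of Theorem \ref{t:LB1}}
Put $\bar k=\max\{1,k\}$. In view of Theorem~\ref{t:classic}, it suffices to prove the bound $c/\bar k$. Since $T\le d/8$, the same theorem lets us assume that $d$ exceeds a large constant and that $\bar k\le\sqrt d$.

\paragraph{A difficult function}
Let $m=10^7\bar k$, $j=\lfloor d/m\rfloor$, $n=d-j$ and $\beta=\sqrt j/4$. Then $j$ exceeds a large constant and $d/(2m)\le j\le d/8$. Let $\bA$ be an $n\times d$ standard Gaussian matrix and $p_0\in\R^n$ a fixed unit vector. Let $\X$ be the ball of radius $1/2$ about $0$, and set
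\[
f(x)=\frac{\|\bA x-\beta p_0\|}{3\sqrt d}.
\]
The oracle returns the gradient, or $0$ where $f$ vanishes. The shortest zero of $f$ has squared norm $\beta^2p_0^\top(\bA\bA^\top)^{-1}p_0$, which is distributed as $\beta^2/\chi^2_{j+1}$. So the event
\[
\cG=\Big\{\|\bA\|\le3\sqrt d,\ \min_\X f=0\Big\}
\]
has probability at least $0.99$. On $\cG$, the instance is in $\cO$ with $B=1$.

\paragraph{A certificate for the error}
Pad the list of queries to length $T$ and count the output as point $T+1$. Gram--Schmidt gives orthonormal vectors $q_1,\dots,q_{T+1}$ such that point $t$ lies in $S_t=\spn(q_1,\dots,q_t)$. When a point adds no new direction, choose $q_t$ by a fixed rule. Let $L_t=\spn(p_0,\bA q_1,\dots,\bA q_t)$ and write
\[
\Pi_{L_{t-1}^\perp}\bA q_t=\chi_tp_t,\qquad\|p_t\|=1,\quad\chi_t>0 .
\]
Set $y_0=p_0$ and
\[
\alpha_t=\ip{y_{t-1}}{\bA q_t},\qquad y_t=y_{t-1}-\frac{\alpha_t}{\chi_t}p_t,\qquad z_t=\bA^\top y_t .
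\]
The $p_t$ are orthonormal. By induction, $\ip{y_t}{p_0}=1$ and $y_t\perp\bA S_t$. Pairing $y_{T+1}$ with $\bA\hat x-\beta p_0$ gives
\begin{equation}\label{e:cert}
f(\hat x)\ge\frac{\beta}{3\sqrt d\,\|y_{T+1}\|}.
\end{equation}

\paragraph{The actual run}
Let $\cF_t$ be generated by $U$, all the channel noise, $\bA\Pi_{S_t}$ and $\Pi_{L_t}\bA$, together with the earlier $\cF_s$. The first $t$ answers are $\cF_t$-measurable, and hence so is $q_{t+1}$.

Given $\cF_t$, the block $\Pi_{L_t^\perp}\bA\Pi_{S_t^\perp}$ is a standard Gaussian map from $S_t^\perp$ to $L_t^\perp$. This follows by induction. Step $t$ exposes the column of the previous block along $q_t$, and then the row along $p_t$ of what remains. Each direction is determined before the corresponding entries are exposed. The same argument shows that
\[
\bA^\top p_t=\chi_tq_t+\xi_t,
\]
where, given $\cF_{t-1}$, the variable $\chi_t^2$ is chi-square with $n-t$ degrees of freedom, and $\xi_t$ is an independent standard Gaussian vector in $S_t^\perp$. Thus
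\[
z_t=z_{t-1}-\alpha_tq_t-\frac{\alpha_t}{\chi_t}\xi_t,
\]
and $\alpha_t=\ip{z_{t-1}}{q_t}$ is $\cF_{t-1}$-measurable. Since $\E\chi_t^{-2}=1/(n-t-2)\le2/d$, we get
\begin{align*}
\E[\|z_t\|^2-\|z_{t-1}\|^2\mid\cF_{t-1}]&=\alpha_t^2\Big(\frac{d-t}{n-t-2}-1\Big)\in\Big[0,\frac{4j\alpha_t^2}d\Big],\\
\E[\|y_t\|^2-\|y_{t-1}\|^2\mid\cF_{t-1}]&\le\frac{2\alpha_t^2}d .
\end{align*}
Let $V_t=\sum_{s\le t}\alpha_s^2/d$ and $\tau=\max\{t\le T+1:V_t\le m\}$. As $V_t$ is $\cF_{t-1}$-measurable, $\tau$ is a stopping time. Therefore $\E\|z_\tau\|^2\le d+4jm\le5d$ and $\E\|y_\tau\|^2\le3m$. By the inequalities of Doob and Markov, with probability at least $0.8$,
\begin{equation}\label{e:typ}
\max_{t\le\tau}\|z_t\|^2\le50d\qquad\text{and}\qquad\|y_\tau\|^2\le30m .
\end{equation}

\paragraph{Bounding the probability under $\QQ$}
Let
\[
\cB=\cG\cap\{\tau\le T\}\cap\Big\{\max_{t\le\tau}\|z_t\|^2\le50d\Big\}.
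\]
Put $t_0=0$, and let $t_i$ be the first $t$ with $V_t-V_{t_{i-1}}\ge18000$. On $\cB$, the increments of $V$ up to time $\tau+1$ are at most $50$, so $V_\tau>m-50$. Hence $t_J\le\tau$ for $J=\lceil200\bar k\rceil$. On $\cB$ we also have $\chi_t^2\le9d$, so
\[
\|y_{t_i}-y_{t_{i-1}}\|^2\ge2000,\qquad\|z_{t_i}-z_{t_{i-1}}\|^2\le200d\qquad(i\le J).
\]
Let $o_i$ be the unit vector along $y_{t_i}-y_{t_{i-1}}$. These vectors are orthonormal. With $S=S_{T+1}$, the event $\cB$ implies that $o_1,\dots,o_J$ exist and that
\[
\|\Pi_{S^\perp}\bA^\top o_i\|^2\le d/10\qquad(i\le J).
\]
Under $\QQ$, condition on $(U,Y^N)$ and $\bA\Pi_S$. This determines the $o_i$, while $\bA\Pi_{S^\perp}$ is still standard Gaussian. The $J$ squared norms above are then independent chi-square variables with $d-T-1\ge d/2$ degrees of freedom. By \eqref{e:chi},
\[
\QQ(\cB)\le e^{-Jd/5}\le e^{-20(N\Ca+1)} .
\]
Lemma~\ref{l:com} gives $\PP(\cB)\le0.1$. So with probability at least $1/2$, the event $\cG$ and \eqref{e:typ} hold and $\tau=T+1$. In that case \eqref{e:cert} gives
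\[
f(\hat x)\ge\frac{\sqrt j}{12\sqrt{30md}}\ge\frac1{100m}.
\]
Hence some instance in $\cG$ has expected error at least $1/(200m)$.\qed

\subsection{Proof of Theorem \ref{t:LB2}}
\paragraph{A difficult function}
Let $m=\lceil1000k\rceil$, $\gamma=1/(4m^{3/2})$ and $n=\lfloor d/2\rfloor$. We take $c_0$ small, so that $d$ is large compared with $m^4\ln(2T)$. Let $\bA$ be an $n\times d$ standard Gaussian matrix, and let $v_1,\dots,v_m$ be uniformly random orthonormal vectors in its null space. Let $\X$ be the unit ball, and put $f=\phi/(96m)$ with
\[
\phi(x)=\max\Big\{2\|x\|-3,\ \ \frac{32m}{\sqrt d}\|\bA x\|-\frac1{\sqrt m},\ \ \max_{j\le m}\big(\ip{v_j}x-j\gamma\big)\Big\}.
\]
The oracle uses the first maximizing piece in the order written, with the affine pieces ordered by $j$. On $\cG=\{\|\bA\|\le3\sqrt d\}$, which has probability at least $0.99$, the instance is in $\cO$ with $B=1$. Evaluating at $-\sum_jv_j/\sqrt m$ gives $\min_\X\phi\le-1/\sqrt m$. An affine piece can be used only at points with $\|x\|\le3$.

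\paragraph{Unseen directions}
Count the output as point $T+1$, as before. Let $t_j$ be the first query at which an affine piece of index at least $j$ is used, and let $t_j=T+1$ if there is none. We claim that, with probability at least $0.99$, the following holds for all $j\le m$:
\begin{equation}\label{e:hide}
\|\Pi_Wv_j\|\le\gamma/12\quad\text{whenever $W$ is spanned by at most $m$ of the first $t_j$ points.}
\end{equation}
To see this, run the protocol with the same $U$ and channel noise, but with the affine pieces $j,\dots,m$ deleted. This run has the same first $t_j$ points as the actual one. Given $\bA,v_1,\dots,v_{j-1}$, its points are independent of $v_j$, which is uniform on the sphere of a space of dimension at least $d/3$. We have $\sqrt{3m/d}\le\gamma/24$. A union bound shows that \eqref{e:hide} fails with probability at most $2m(T+1)^me^{-cd/m^3}\le0.01$.

Assume \eqref{e:hide}. If $t_m=T+1$, then
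\begin{equation}\label{e:gap}
\phi(\hat x)\ge\ip{v_m}{\hat x}-m\gamma\ge-\frac1{2\sqrt m}.
\end{equation}
Suppose instead that $t_m\le T$, and let $x_j$ be query number $t_j$. By \eqref{e:hide}, $|\ip{v_i}{x_j}|\le\gamma/4$ for all $i\ge j$. So the piece used at $x_j$ has index exactly $j$, and its value is at most $\gamma/4-j\gamma<0$. Comparing this value with the second piece and with affine piece $j-1$ gives
\[
\|\bA x_j\|\le\gamma\sqrt d/8,\qquad\ip{v_{j-1}}{x_j}\le-3\gamma/4\qquad(2\le j\le m).
\]
For $W=\spn(x_1,\dots,x_{j-1})$, \eqref{e:hide} gives $|\ip{v_{j-1}}{\Pi_Wx_j}|\le\gamma/4$. Therefore
\begin{equation}\label{e:indep}
\|\bA x_j\|\le\gamma\sqrt d/8,\qquad\dist\big(x_j,\spn(x_1,\dots,x_{j-1})\big)\ge\gamma/2\qquad(2\le j\le m).
\end{equation}

\paragraph{Bounding the probability under $\QQ$}
Let $\cB$ be the event that $\cG$ holds and some $m$ queries satisfy \eqref{e:indep}. Under $\QQ$, the queries are independent of $\bA$. Fix $m$ of them that satisfy the distance conditions. Given $\bA x_1,\dots,\bA x_{j-1}$, the vector $\bA x_j$ is Gaussian with covariance $s^2\mathbf I_n$ for some $s\ge\gamma/2$. Its probability of lying in a ball about $0$ is largest when its mean is $0$. So the norm condition has conditional probability at most $\PP(\chi_n^2\le d/16)\le e^{-d/6}$. Thus
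\[
\QQ(\cB)\le T^me^{-(m-1)d/6}\le e^{-md/24}\le e^{-20(N\Ca+1)} .
\]
By Lemma~\ref{l:com}, $\cG$ and \eqref{e:gap} hold together with probability at least $1/2$. In that case the error in $f$ is at least $1/(192m^{3/2})$.\qed

\subsection{A general convergence bound for moving-average codes}\label{s:general}
For the upper bounds, take $D=B=1$ and $0\in\X$. Let $x^\ast$ minimize $f$ over $\X$, and put
\[
h=\tfrac12\big(f+\dist(\cdot,\X)\big),\qquad h^\ast=h(x^\ast).
\]
Since $f(\Pi_\X x)\le2h(x)$, the point $x^\ast$ minimizes $h$ over $\R^d$, and
\begin{equation}\label{e:pen}
f(\Pi_\X x)-f(x^\ast)\le2(h(x)-h^\ast).
\end{equation}
The function $h$ is convex and $1$-Lipschitz. From each answer the encoder forms an unbiased subgradient of $h$ with second moment at most $1$.

Let $F_\rho(x)=\E h(x+\rho\xi/\sqrt d)$, where $\xi$ is a standard Gaussian vector. This function is smooth, convex and $1$-Lipschitz. It is nondecreasing in $\rho$, and $h\le F_\rho\le h+\rho$. Gaussian integration by parts gives
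\begin{equation}\label{e:trace}
\operatorname{tr}\nabla^2F_\rho(x)=\frac{\sqrt d}\rho\,\E\ip{\nabla h(x+\rho\xi/\sqrt d)}\xi\le\frac d\rho .
\end{equation}

Fix a number of iterations $M$ and parameters $\eta,\rho>0$ and $0<\theta\le1/2$. Put $s_t=t(t+1)/2$ and $\rho_t=\rho M/t$. Starting from $x_0=w_1=e_1=0$, consider the recursion
\begin{equation}\label{e:rec}
\begin{aligned}
s_tx_t&=s_{t-1}x_{t-1}+t(w_t+2\hat e_t),\qquad \hat e_t=e_t+n_t,\\
w_{t+1}&=w_t+\theta\hat e_t,\\
e_{t+1}&=(1-\theta)e_t-\eta tg_t .
\end{aligned}
\end{equation}
The server will run the first two lines on a noisy copy $\hat e_t$ of the stored vector, and the encoder will run the third. Write $\nabla_t=\nabla F_{\rho_t}(x_t)$. The next inequality bounds the error and the energy of the transmitted vectors together.

\begin{lem}\label{l:energy}
For arbitrary vectors $g_t$ and $n_t$,
\begin{multline*}
2\eta s_M(h(x_M)-h^\ast)+\theta\sum_{t=1}^M\|e_t\|^2\\
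\le1+2\eta\rho M^2+\sum_{t=1}^M\Big(4\eta^2t^2\|g_t\|^2+2\theta^2\|n_t\|^2+4\eta t\ip{\nabla_t}{n_t}+R_t\Big),
\end{multline*}
where $R_t=2\theta\ip{n_t}{w_t+e_t-x^\ast}+2\eta t\ip{\nabla_t-g_t}{w_t+2e_t-x^\ast}$.
\end{lem}
\begin{proof}
By convexity and the first line of \eqref{e:rec},
\[
s_tF_{\rho_t}(x_t)-s_{t-1}F_{\rho_t}(x_{t-1})-tF_{\rho_t}(x^\ast)\le t\ip{\nabla_t}{w_t+2\hat e_t-x^\ast}.
\]
Sum over $t$, using that $\rho_t$ decreases and $tF_{\rho_t}(x^\ast)\le th^\ast+\rho M$. This gives
\begin{equation}\label{e:avg}
s_M(h(x_M)-h^\ast)\le\rho M^2+\sum_tt\ip{\nabla_t}{w_t+2e_t+2n_t-x^\ast}.
\end{equation}
Let $\Phi_t=\|w_t+e_t-x^\ast\|^2+\|e_t\|^2$, so that $\Phi_1\le1$. At step $t$, the vector $w_t+e_t$ changes by $\theta n_t-\eta tg_t$, and $e_t$ changes by $-\theta e_t-\eta tg_t$. Expand both squares and use $\|a+b\|^2\le2\|a\|^2+2\|b\|^2$ and $2\theta^2\le\theta$. We obtain
\begin{multline*}
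\Phi_{t+1}-\Phi_t\le-2\eta t\ip{g_t}{w_t+2e_t-x^\ast}-\theta\|e_t\|^2\\
+2\theta\ip{n_t}{w_t+e_t-x^\ast}+2\theta^2\|n_t\|^2+4\eta^2t^2\|g_t\|^2 .
\end{multline*}
Sum this over $t$ and add $2\eta$ times \eqref{e:avg}.
\end{proof}

The following definition describes the noise that our codes produce.
\begin{defn}
A \emph{$(b,W)$-link} is a random map $e\mapsto\hat e$ with the following property. For each $e$ there is a unit vector $u$ such that $\hat e-e$ is distributed as $\alpha u+\omega\Pi_{u^\perp}\xi$. Here $\xi$ is standard Gaussian and independent of the random scalars $(\alpha,\omega)$, and
\[
\E\alpha=0,\qquad\max\{\E\alpha^2,\E\omega^2\}\le v(e):=\frac{\|e\|^2+W}b .
\]
\end{defn}
The average of $\ell$ independent uses of a $(b,W)$-link is an $(\ell b,W)$-link.

\begin{lem}\label{l:conv}
Given $b>0$ and $M$, set
\[
\theta=\min\Big\{\frac12,\frac b{16d}\Big\},\quad\eta=\min\Big\{\frac1{M^{3/2}},\frac\theta{12M}\Big\},\quad\rho=\frac{64\eta}{\theta^2},\quad W=\frac{12}{\theta M}.
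\]
Run \eqref{e:rec} with $\hat e_t$ supplied by independent uses of a $(b,W)$-link. Obtain $g_t$ from one query at $x_t+\rho_t\xi_t/\sqrt d$, where $\xi_t$ is a fresh standard Gaussian vector. Then
\[
\E h(x_M)-h^\ast\le c\Big(\frac1{\sqrt M}+\frac d{bM}\Big),\qquad\sum_{t=1}^M\E\|e_t\|^2\le MW .
\]
\end{lem}
\begin{proof}
Condition on everything before the $t$th use of the link. Write $F=F_{\rho_t}$, $v=v(e_t)$ and $x_t=\bar x+an_t$, where $\bar x$ is fixed and $a=4/(t+1)$. Clearly $\E\|n_t\|^2\le dv$. By convexity,
\[
a\,\E\ip{\nabla_t}{n_t}\le\E F(\bar x+2an_t)-\E F(\bar x+an_t)\le\E F(\bar x+2an_t)-F(\bar x),
\]
and
\[
F(\bar x+2an_t)\le\tfrac12F(\bar x+4a\alpha u)+\tfrac12F(\bar x+4a\omega\Pi_{u^\perp}\xi).
\]
The Hessian of $F$ is positive semidefinite, and by \eqref{e:trace} its trace is at most $d/\rho$. Hence each of the two values of $F$ on the right has expectation at most $F(\bar x)+8a^2dv/\rho$. For the first, use Taylor's theorem and $\E\alpha=0$. For the second, condition on $\omega$ and use the heat equation. So $\E\ip{\nabla_t}{n_t}\le8adv/\rho$, and
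\[
\E\big[2\theta^2\|n_t\|^2+4\eta t\ip{\nabla_t}{n_t}\big]\le\Big(2\theta^2+\frac{128\eta}\rho\Big)dv=4\theta^2dv\le\frac\theta4(\|e_t\|^2+W).
\]
The noise $n_t$ has conditional mean $0$, and $g_t$ has conditional mean $\nabla_t$ once $x_t$ is also given. Thus $\E R_t=0$. Moreover, $2\eta\rho M^2\le1$ and $\sum_t4\eta^2t^2\E\|g_t\|^2\le4$. All second moments are finite, so Lemma~\ref{l:energy} yields
\[
2\eta s_M(\E h(x_M)-h^\ast)+\frac{3\theta}4\sum_t\E\|e_t\|^2\le6+\frac{\theta MW}4=9 .
\]
Both terms on the left are nonnegative. The second gives the energy bound. The first gives error at most
\[
\frac9{\eta M^2}=9\max\Big\{\frac1{\sqrt M},\frac{12}{\theta M}\Big\}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:UB1}}
We build a link from the channel, apply Lemma~\ref{l:conv}, and output $\Pi_\X x_M$. By \eqref{e:pen}, it suffices to arrange that $cT\le M\le T$, that $bM\ge cN\Ca$, and that \eqref{e:power} holds. We may assume $T\ge2$. Let $u=e/\|e\|$, or a fixed unit vector if $e=0$. The vectors $a,a_1,a_2,\dots$ below are fresh shared standard Gaussian vectors.

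\subsubsection{The analog code}
Let $\SNR<16$. In one channel use, send $\sqrt{P/W}\ip ae$. The server rescales the output to
\[
y=\ip ae+\sqrt{W/\SNR}\,z,\qquad z\sim\cN(0,1),
\]
and sets $\hat e=ya$. The vector $\Pi_{u^\perp}a$ is independent of $(\ip au,y)$. So the error has the required form, with $\alpha=y\ip au-\|e\|$ and $\omega=y$. We have
\[
\E\alpha=0,\qquad\E\alpha^2=2\|e\|^2+W/\SNR,\qquad\E\omega^2=\|e\|^2+W/\SNR .
\]
Take $M=T$ and average $\ell=\lfloor N/T\rfloor$ uses in each iteration. This is a $(b,W)$-link with $b=\ell\min\{1/2,\SNR\}$, so $bM\ge cN\Ca$. By Lemma~\ref{l:conv}, the expected total energy is $(\ell P/W)\sum_t\E\|e_t\|^2\le NP$.

With no channel noise, the same calculation shows that $b$ projections form a $(b/2,W)$-link. Since the average of the clients' stored vectors obeys \eqref{e:rec}, this proves Remark~\ref{r:clients}.

\subsubsection{The ASK code}
Let $\SNR\ge16$ and $r=\lfloor\frac14\log_2\SNR\rfloor$, so that $r\ge\max\{1,c\Ca\}$. As in \cite{JMT}, we send a gain and a shape in separate channel uses.

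\paragraph{Sending the gain}
Send $\sqrt{P/W}\|e\|$. The server obtains $y=\|e\|+\sqrt{W/\SNR}\,z$.

\paragraph{Sending the shape}
Compute $\varsigma_j=\operatorname{sign}\ip{a_j}u$ for $j\le r$. Map this word to one of $2^r$ equally spaced points from $-\sqrt P$ to $\sqrt P$, using a fresh shared uniformly random bijection. By Chebyshev's inequality, nearest-point decoding errs with probability $p\le4^r/\SNR\le4^{-r}$. Because the bijection is random, the decoded word is $(\varsigma_j\epsilon_j)_j$, where the sign pattern $\epsilon$ is independent of the $a_j$. All its entries have the same known mean $\mu\ge1-2p\ge1/2$.

\paragraph{Combining the two}
The server sets
\[
\hat e=y\,\frac{\sqrt{\pi/2}}{\mu r}\sum_{j=1}^r\varsigma_j\epsilon_ja_j .
\]
The component along $u$ is $y\Gamma$, where $\Gamma=\frac{\sqrt{\pi/2}}{\mu r}\sum_j\epsilon_j|\ip{a_j}u|$ has mean $1$ and is independent of $y$. Conditioning on $\epsilon$ gives
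\[
\operatorname{Var}\Gamma\le\mu^{-2}(1/r+4p)\le8/r .
\]
Thus $\alpha=y\Gamma-\|e\|$ has mean $0$, and
\[
\E\alpha^2\le\frac{8\|e\|^2}r+\frac{9W}{\SNR}\le\frac{8(\|e\|^2+W)}r .
\]
Given $y$, $\epsilon$ and the $\ip{a_j}u$, the component in $u^\perp$ is an isotropic Gaussian with variance $\omega^2=\pi y^2/(2\mu^2r)$. The mean of $\omega^2$ obeys the same bound. Hence two channel uses give an $(r/8,W)$-link.

Take $M=\lfloor T/2\rfloor$ and average $\ell=\lfloor N/(2M)\rfloor$ copies in each iteration. Then $bM=\ell Mr/8\ge cN\Ca$. The expected total energy is at most
\[
\ell P\sum_t\big(1+\E\|e_t\|^2/W\big)\le2\ell MP\le NP.
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{t:UB2}}
In this scheme the encoder runs all of \eqref{e:rec} itself, without noise. The server follows the resulting trajectory up to a Gaussian error. This error is larger than Lemma~\ref{l:conv} could tolerate, and it persists over many iterations. The encoder knows the error, however, and removes its effect from the gradient estimates.

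Let $\kappa=\lfloor k/c_1\rfloor$ for a large constant $c_1$. If $\kappa<2$, the claim follows from $\cE^\ast\le1$. Otherwise $d\ge(2c_1)^4$ is large. Set
\[
M=\kappa^3,\quad\theta=\kappa^{-2},\quad\lambda=\tfrac18d^{-4/K},\quad\eta=\frac\lambda{M^{3/2}},\quad\rho=\frac2{\lambda\sqrt M}.
\]
Note that $M\le d$ and $1/d\le\lambda\le1/8$.

\paragraph{1. The ideal trajectory.}
For each $t$, draw an independent uniformly shifted copy of the grid $d^{-2}\mathbb Z^d$. Define $(x_t,w_t,e_t)$ by \eqref{e:rec} with $\hat e_t=e_t$, and with $g_t$ the point of the $t$th grid nearest to $\nabla_t$. This trajectory depends only on $h$ and the shifts.

We have $\|g_t-\nabla_t\|\le d^{-3/2}$ and $\|g_t\|\le2$. So $\|w_t+e_t\|$ and $\|e_t\|$ are at most $2\eta M^2$, and $\|w_t+2e_t-x^\ast\|\le2\sqrt M$. In Lemma~\ref{l:energy}, this gives $\sum_tR_t\le1$. Also $\sum_t4\eta^2t^2\|g_t\|^2\le1$ and $2\eta\rho M^2=4$. Hence, for every choice of shifts,
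\begin{equation}\label{e:ideal}
h(x_M)-h^\ast\le\frac7{\lambda\sqrt M},\qquad\sum_t\|e_t\|^2\le\frac7\theta .
\end{equation}

\paragraph{2. Tracking the trajectory.}
Suppose for now that, in iteration $t$, the encoder can send a vector $m_t$, and that both ends learn $m_t+n_t$. Here the $n_t$ are i.i.d.\ $\cN(0,(\kappa/d)\mathbf I_d)$, independent of the shifts. The server starts from $\tilde x_0=p_1=0$ and sets
\[
s_t\tilde x_t=s_{t-1}\tilde x_{t-1}+t(p_t+m_t+n_t),\qquad p_{t+1}=p_t+\theta(m_t+n_t).
\]
Let $H_t=s_t(\tilde x_t-x_t)$ and $r_t=\theta H_{t-1}/t$. The encoder chooses
\[
m_t=w_t+2e_t-p_t-r_t .
\]
Substitution gives $H_t=(1-\theta)H_{t-1}+tn_t$. So $H_t$ is a centered isotropic Gaussian vector, independent of the ideal trajectory, and $\E\|H_t\|^2\le t^2\kappa/\theta=t^2M$. Since $t\sqrt M/s_t\le2\sqrt M/t=\lambda\rho_t$, we can write
\begin{equation}\label{e:track}
\tilde x_t=x_t+\lambda_t\rho_t\zeta_t/\sqrt d .
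\end{equation}
Here $\lambda_t\in(0,\lambda]$ is a known number, and $\zeta_t$ is standard Gaussian and independent of the shifts.

Next we bound the energy of the messages. We have
\[
w_{t+1}-p_{t+1}=(1-\theta)(w_t-p_t)+\theta(r_t-e_t)-\theta n_t .
\]
Accordingly, split $w_t-p_t=\delta_t'+\delta_t''$, where $\delta'$ is driven by $r-e$ and $\delta''$ by $n$. For a sequence of vectors, write $|a|=(\sum_{t\le M}\|a_t\|^2)^{1/2}$. Young's convolution inequality gives $|\delta'|\le|r|+|e|$. Since $m_t=\delta'_t+\delta''_t+2e_t-r_t$, it follows that
\[
|m|\le3|e|+2|r|+|\delta''| .
\]
Each $r_t$ and $\delta_t''$ is a centered isotropic Gaussian vector with mean square norm at most $\theta\kappa$, and $M\theta\kappa=1/\theta$. By \eqref{e:chi} and \eqref{e:ideal}, we have $|m|\le14/\sqrt\theta$ except with probability $2Me^{-0.8d}$. That is,
\begin{equation}\label{e:cost}
\sum_t\frac d\kappa\|m_t\|^2\le196\,d\kappa .
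\end{equation}
The same bound holds in expectation, by Minkowski's inequality.

\paragraph{3. Sending the messages.}
The next lemma simulates the vector channel assumed in Step 2.
\begin{lem}\label{l:sim}
Let $s\ge\max\{1,\Ca\}$. There is a code of expected power at most $P$ per channel use with the following property. If the encoder holds $\mu\in\R^d$, the run can be coupled with $G\sim\cN(\mu,\mathbf I_d)$ so that, except with probability $c(1+\|\mu\|^2/s)e^{-s}$, both ends obtain $G$ within $c(\|\mu\|^2+s)/\Ca$ channel uses.
\end{lem}
\begin{proof}
Let $\Lambda(y)=\exp(\ip\mu y-\|\mu\|^2/2)$ and $\Lambda_0=\exp(\|\mu\|^2+s)$. The Gaussian tail bound gives $\PP(\Lambda(G)>\Lambda_0)\le e^{-s}$. The encoder scans shared standard Gaussian vectors $G_1,G_2,\dots$ and accepts $G_i$ with probability
\[
\mathbf 1\{\Lambda(G_i)\le\Lambda_0\}\,\Lambda(G_i)/\Lambda_0 .
\]
The first accepted vector has the law of $G$ conditioned on $\Lambda(G)\le\Lambda_0$. Its index exceeds $\lceil2s\Lambda_0\rceil$ with probability at most $e^{-s}$. Otherwise a prefix code for the integers describes the index in $O(\|\mu\|^2+s)$ bits.

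Cut this description into packets of $\lceil s\rceil$ bits. Send each packet with a fresh shared i.i.d.\ $\cN(0,P)$ codebook of length $\ell=\lceil6s/\Ca\rceil$. By the union and Chernoff bounds, nearest-codeword decoding errs with probability at most
\[
2^{\lceil s\rceil}(1+\SNR/2)^{-\ell/2}\le e^{2s-\ell\Ca/2}\le e^{-s}.\qedhere
\]
\end{proof}

Apply the lemma to $\mu=\sqrt{d/\kappa}\,m_t$ with $s=d/\kappa^2\ge\sqrt d\ge\Ca$. Since $Ms=d\kappa$, \eqref{e:cost} shows that all $M$ messages together take $O(d\kappa/\Ca)$ channel uses. This is at most $N$ if $c_1$ is large enough. The total probability of failure in Steps 2 and 3 is $O(Me^{-\sqrt d})$.

\paragraph{4. Removing the tracking error.}
In iteration $t$, the server makes $J$ queries at the points
\[
\tilde x_t+\rho_t\sqrt{1-\lambda_t^2}\,\frac{\xi}{\sqrt d}=x_t+\frac{\rho_t}{\sqrt d}\Big(\lambda_t\zeta_t+\sqrt{1-\lambda_t^2}\,\xi\Big),
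\]
with independent standard Gaussian vectors $\xi$. Put $\varphi(y)=\nabla h(x_t+\rho_ty/\sqrt d)$. The encoder knows $\zeta_t$ and wants $\nabla_t$, which is the standard Gaussian mean of $\varphi$. Plain averaging leaves an error, because all $J$ queries share $\zeta_t$. We remove it by extrapolating in the correlation with $\zeta_t$.

\begin{lem}\label{l:extra}
Let $\varphi:\R^d\to\R^d$ be fixed, let $0<\lambda'\le\lambda$, and let $\zeta$ be standard Gaussian. Given $\zeta$, draw $J$ independent points from $\cN(\lambda'\zeta,(1-\lambda'^2)\mathbf I_d)$. At each, observe an independent unbiased estimate of $\varphi$ with second moment at most $1$. From $\zeta$, the points and the observations one can compute $\hat\varphi$ with
\[
\E\Big[\|\hat\varphi-\E\varphi(\xi)\|^2\,\mathbf 1\{\|\zeta\|^2\le4d\}\Big]\le(4\lambda)^{2K+2}+\frac{2(2ed)^{2K}}J .
\]
\end{lem}
\begin{proof}
Let $\varphi=\sum_{n\ge0}\varphi_n$ be the orthogonal decomposition by Hermite degree, so that $\varphi_0=\E\varphi(\xi)$. By Mehler's formula,
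\[
\psi_u(\zeta):=\E_\xi\varphi\big(u\zeta+\sqrt{1-u^2}\,\xi\big)=\sum_nu^n\varphi_n(\zeta).
\]
Take nodes $u_i=\lambda'+i/(Kd)\le2\lambda$ for $0\le i\le K$. Let $\beta_i=\prod_{j\ne i}u_j/(u_j-u_i)$ be the Lagrange weights for evaluation at $0$. Then
\[
\sum_i|\beta_i|\le\sum_i\frac{(Kd)^K}{i!\,(K-i)!}\le(2ed)^K .
\]
The sum $\sum_i\beta_iu_i^n$ equals $1$ for $n=0$ and $0$ for $1\le n\le K$. For $n>K$, the interpolation remainder formula bounds its absolute value by $\binom n{K+1}(2\lambda)^n\le(4\lambda)^n$. Since $\|\varphi\|\le1$, orthogonality gives
\begin{equation}\label{e:bias}
\E\Big\|\sum_i\beta_i\psi_{u_i}(\zeta)-\varphi_0\Big\|^2\le(4\lambda)^{2K+2}.
\end{equation}

Let $L_i$ be the density of $\cN(u_i\zeta,(1-u_i^2)\mathbf I_d)$ relative to the sampling distribution. Multiply each observation by the value of $\sum_i\beta_iL_i$ at its point, and let $\hat\varphi$ be the average. Given $\zeta$, its mean is $\sum_i\beta_i\psi_{u_i}(\zeta)$. Put $\delta=(u_i^2-\lambda'^2)/(1-\lambda'^2)$, which lies in $[0,1/d]$. For $\|\zeta\|^2\le4d$, a Gaussian integral gives
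\[
\E[L_i^2\mid\zeta]=(1-\delta^2)^{-d/2}\exp\Big(\frac{(u_i-\lambda')^2\|\zeta\|^2}{(1-\lambda'^2)(1+\delta)}\Big)\le(1-d^{-2})^{-d/2}e^{5/d}\le2 .
\]
So the conditional variance of $\hat\varphi$ is at most $2(2ed)^{2K}/J$. Add \eqref{e:bias}.
\end{proof}

Choose $J=\lceil2(2ed)^{2K}d^8\rceil$. The bound in Lemma~\ref{l:extra} is then at most $2d^{-8}$, and the total number of queries is $MJ\le d^{5K}$. In the actual protocol, the encoder takes $g_t$ to be the point of the $t$th grid nearest to its estimate $\hat\varphi$.

\paragraph{5. Analysis.}
Consider first a reference run, in which the vector channel of Step 2 is exact and the encoder is handed the ideal $g_t$. Compute the estimates of Step 4 on the side. In this run $\zeta_t$ is independent of $x_t$, so Lemma~\ref{l:extra} applies conditionally on $x_t$.

The $t$th shift is independent of both $\nabla_t$ and its estimate. Two vectors at $\ell_1$ distance $\delta$ round to different points of the shifted grid with probability at most $d^2\delta$. So the rounded estimate differs from the ideal $g_t$ with probability at most
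\[
e^{-0.8d}+d^2\sqrt d\,\sqrt{2d^{-8}}=O(d^{-3/2}).
\]
By Lemma~\ref{l:sim}, the actual run can be coupled with the reference run until a rounding disagrees or one of the failures in Steps 2 and 3 occurs. A union bound shows that the two runs coincide, and finish within $N$ channel uses, except with probability $O(d^{-1/2})=O(M^{-1/2})$.

The server outputs $\Pi_\X\tilde x_M$, or $0$ if it runs out of channel uses. The error is always at most $1$. By \eqref{e:track}, $\E\|\tilde x_M-x_M\|\le\lambda\rho=2/\sqrt M$ in the reference run. Together with \eqref{e:pen} and \eqref{e:ideal}, this bounds the expected error by
\[
O\Big(\frac1{\lambda\sqrt M}\Big)=O\big(d^{4/K}k^{-3/2}\big).
\]
This completes the proof.\qed

\section{Concluding remarks}\label{s:concl}
The square-root law for over-the-air optimization comes from coding each gradient separately. One vector of memory replaces $k^{-1/2}$ by $k^{-1}$, which is optimal for $T\le d/8$. With many queries and in high dimension, the channel imposes the limit $k^{-3/2}$.

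We have not determined $\cE^\ast(N,T)$ everywhere. When $T$ lies between $d/8$ and a large power of $d$, our bounds on the communication term are $k^{-3/2}$ and $k^{-1}$. This range includes $T=N$ at a fixed $\SNR$ with $d\ll N\ll d^2$. Theorem~\ref{t:LB2} also requires $k$ to be below about $d^{1/4}$, and we do not claim that the exponent $3/2$ persists beyond that point. The scheme of Theorem~\ref{t:UB2} serves to identify the limit and uses far too many queries to be practical.

Both schemes query outside $\X$, and it would be useful to know whether this can be avoided for general domains. It also remains to carry Remark~\ref{r:clients} over to the Gaussian multiple access channel. There the average of the stored vectors has small energy, but the individual vectors need not.

\end{document}
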